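# Dense embedded point spectrum for real potentials with Ionescu–Jerison decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $d\ge2$ and let $h$ tend to infinity arbitrarily slowly. For every countable set of positive numbers we construct a real smooth potential with $|V(x)|\le h(|x|)/(1+|x'|^2+|x_d|)$ such that all these numbers are eigenvalues of $-\Delta+V$. Dense embedded point spectrum therefore occurs for arbitrarily small real $L^q$ potentials in the optimal range $q>(d+1)/2$. This solves a problem posed by Frank and Simon. The result extends to radial, possibly nonlocal, kinetic energies $T(D)$ on compact energy intervals. For finitely many eigenvalues no factor $h$ is needed. We also replace the complex potentials in Cuenin's theorems by real ones for even symbols $T$ satisfying a mild nonresonance condition.

## 1. Introduction and results

Throughout, $d\ge2$, $x=(x',x_d)\in\mathbb R^{d-1}\times\mathbb R$, $D=-i\nabla$, and
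$$\rho(x)=(1+|x'|^4+x_d^2)^{1/2}\asymp 1+|x'|^2+|x_d|.$$
We have $1/\rho\in L^q$ exactly when $q>(d+1)/2$. The Fermi surface of $T$ at energy $\lambda$ is $M_\lambda=\{T=\lambda\}$.

### Previous results

Von Neumann and Wigner [vNW] found a potential of size $O(1/|x|)$ with a positive eigenvalue. Kato [K] showed that $-\Delta+V$ has no eigenvalue above $(\limsup|x||V(x)|)^2$. On the half-line, Naboko [N] and Simon [S] obtained dense point spectrum with $|V(r)|\le h(r)/(1+r)$ for any $h\to\infty$. In $\mathbb R^d$, radial potentials of this size lie in $L^q$ only for $q>d$.

Ionescu and Jerison [IJ] produced one positive eigenvalue with $|V|\lesssim1/\rho$. Frank and Simon [FS] did so with $|V_n|\lesssim1/(n+\rho)$ for every $n$. Koch and Tataru [KT] proved that there are no positive eigenvalues if $V\in L^{(d+1)/2}$. Frank and Simon [FS, §1] posed the problem of extending the Naboko–Simon results to the Ionescu–Jerison example.

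Cuenin [C, Theorems 1.1, 1.2] treated general smooth symbols $T$. He produced one eigenvalue using complex potentials with $|V_n|\lesssim1/(n+\rho)$, and obtained faster decay when some principal curvatures of $M_\lambda$ vanish. He obtained real potentials with this decay in two cases: even polynomials satisfying an additional condition on their Taylor coefficients, and $\sqrt{1-\Delta}-1$ (following Lőrinczi and Sasaki [LS]). On $\mathbb Z^2$, Ganguly and Liu [GL] recently constructed real potentials of size $O(1/|x|)$ for any one regular energy.

To my knowledge, every previous construction with Ionescu–Jerison decay gives a single embedded eigenvalue.

### New results

A *symbol* of order $\mu$ is a smooth function with $|\partial^\alpha p(\xi)|\le C_\alpha\langle\xi\rangle^{\mu-|\alpha|}$. We call $T$ *elliptic* if it is a real symbol of order $\mu>0$ with $|T(\xi)|\gtrsim|\xi|^\mu$ for large $\xi$.

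**Theorem A (infinitely many eigenvalues).** *Let $T(\xi)=T_0(|\xi|)$ be elliptic, with $T_0'>0$ on $(0,\infty)$. Let $k_1,k_2,\dots$ be distinct positive numbers. Assume either that $T(\xi)=|\xi|^2$, or that the $k_j$ lie in a compact interval $I\subset(0,\infty)$. Let $h:[0,\infty)\to[0,\infty)$ tend to infinity. Then there is a bounded real $V\in C^\infty(\mathbb R^d)$ with*
$$|V(x)|\le h(|x|)/\rho(x)$$
*such that every $T_0(k_j)$ is an eigenvalue of $T(D)+V$ in $L^2(\mathbb R^d)$.*

Taking $h(r)=\varepsilon\log(2+r)$ gives an operator $-\Delta+V$ with eigenvalues dense in $[0,\infty)$ and
$$\|V\|_q\le C_q\varepsilon\qquad\text{for all }q>(d+1)/2.$$
This range of $q$ is optimal by [KT]. By [K], Theorem A is false for bounded $h$. The theorem also applies to $\sqrt{1-\Delta}$ and $\Delta^2$.

**Theorem B (finitely many eigenvalues, no loss).** *Let $T$ be elliptic and even. For $1\le j\le J$, let $0\ne\eta_j\in M_j:=M_{\lambda_j}$ satisfy $\nabla T(\eta_j)\in\mathbb Re_d$. Assume that*

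$$\text{any two of the $2J$ sets }M_j\pm\eta_j\text{ meet only at the origin.}\tag{S}$$

*Then there are real smooth $V_n$, $n\in\mathbb N$, with $|V_n|\le C/(n+\rho)$ such that $\lambda_1,\dots,\lambda_J$ are all eigenvalues of $T(D)+V_n$.*

Condition (S) holds when the $M_j$ are distinct spheres $\{|\xi|=k_j\}$ and $\eta_j=k_je_d$, because then $M_j\pm\eta_j=\{|\zeta|^2=\pm2k_j\zeta_d\}$.

For $\gamma\in(0,1]^d$, call a function $p$ *$\gamma$-flat* if $\partial^\alpha p(0)=0$ whenever $\gamma\cdot\alpha<1$.

**Theorem C (one eigenvalue, general even symbols).** *Let $T$ be real, even and measurable, with $T(\eta)=\lambda$. Suppose that $T(\ell\eta)\neq\lambda$ for some odd $\ell\ge3$, that $T$ is smooth near $\eta$ and $\ell\eta$, and that $T(\eta+\cdot)-\lambda$ is $\gamma$-flat. Then there are real smooth $V_n$, $n\in\mathbb N$, with*
$$|V_n(x)|\le C\Big(n+\sum_i|x_i|^{1/\gamma_i}\Big)^{-1}$$
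*such that $\lambda$ is an eigenvalue of $T(D)+V_n$. In particular, $\|V_n\|_q\to0$ for $q>\sum_i\gamma_i$.*

After a rotation one can always take $\gamma=\gamma_*:=(\frac12,\dots,\frac12,1)$. At a regular point, each vanishing principal curvature allows one entry $\frac12$ to be replaced by $\frac13$. These are the rates of [C, Theorems 1.1, 1.2], now with real potentials.

At a regular value of a smooth even $T$, a suitable $\ell$ exists whenever $M_\lambda$ is bounded or $T$ is a polynomial. Indeed, $\nabla T(0)=0$ forces $T(0)\ne\lambda$. Theorem C also covers all fractional Laplacians.

We do not treat non-even symbols. Some extra hypothesis is necessary for real potentials, since $D_d+V$ is unitarily equivalent to $D_d$ for bounded real $V$.

### Method

The usual recipe $V=-(T(D)-\lambda)u/u$ handles one eigenfunction. We replace it by a fixed point argument that solves several equations with one potential (§4). As in [N, S], new energies are then introduced successively farther out.

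A wave at a new energy is scattered by the potential already built. The optical theorem shows that the scattered wave is small beyond a radius $R^{b_0}$, where $R$ bounds the support and $b_0$ depends only on $d$ (§5). This uniformity allows the earlier eigenfunctions to remain square integrable (§§6–7).

Fixed point constructions of perturbations invisible in finitely many directions appear in [BCN]. That exterior estimates are insensitive to trapping is familiar from [B, CV].

## 2. Preliminaries

Direct computation gives
$$|x|\le\rho\le1+|x|^2,\quad\langle x\rangle\le2\rho,\quad|\nabla\sqrt\rho|\le1,\quad|\partial^\alpha\rho|\le C_\alpha\rho^{1-\gamma_*\cdot\alpha}.\tag{1}$$

Let $\mathcal K$ be the class of kernels with $\int|K(z)|\langle z\rangle^a\,dz<\infty$ for all $a$. We use the standard fact that a multiplier whose symbol has negative order is convolution with a kernel in $\mathcal K$, with moments controlled by the symbol seminorms. Real even multipliers commute with complex conjugation. The *spectrum* of a function is the support of its Fourier transform.

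A positive function $\omega$ is *temperate* if $\omega(x+z)\le C\langle z\rangle^C\omega(x)$. It is *$(\delta,\kappa)$-slow* if $\omega(x+z)\le(1+\delta|z|)^\kappa\omega(x)$ for all $x,z$. In that case
$$|\omega(x+z)-\omega(x)|\le\big((1+\delta|z|)^\kappa-1\big)\omega(x).\tag{2}$$
Since $\sqrt{n+\rho}$ and $\sqrt{\max(L,\rho)}$ are 1-Lipschitz, we have two examples:

- For $a>0$, the function $(n+\rho)^{-a}$ is $(n^{-1/2},2a)$-slow.
- If $\Theta$ is Lipschitz and constant on $[0,1]$, and $L>1$, then $L^{\Theta(\log\rho/\log L)}$ is $(L^{-1/2},2\operatorname{Lip}\Theta)$-slow.

The next lemma is a version of [C, Proposition 2.4].

**Lemma 1.** *If $p$ is a $\gamma$-flat symbol, then $p(D)=\sum K_\alpha*\partial^\alpha$, a finite sum with $K_\alpha\in\mathcal K$ and $\gamma\cdot\alpha\ge1$. Consequently, if $\omega$ is temperate and a smooth tempered function $\psi$ satisfies $|\partial^\alpha\psi|\le C_\alpha\omega$ for $\gamma\cdot\alpha\ge1$, then $|p(D)\psi|\le C\omega$. Here $C$ depends only on $p$ and the constants in these hypotheses.*

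*Proof.* Split $p$ with a smooth cutoff equal to 1 near the origin. Taylor's formula writes the compactly supported part as a finite sum $\sum\xi^\alpha c_\alpha(\xi)$ with $\gamma\cdot\alpha\ge1$ and $c_\alpha\in C_c^\infty$. For large $l$, the other part is $|\xi|^{2l}$ times a symbol of negative order. Finally, $|K_\alpha|*\omega\le C\omega$. ∎

## 3. Proof of Theorem C

Let $\delta_tx=(t^{\gamma_i}x_i)_i$. Choose a smooth $\varrho\ge1$ which, outside a compact set, is homogeneous of degree one for these dilations. Then $\varrho\asymp1+\sum|x_i|^{1/\gamma_i}$.

Let $\Phi\ge0$ be a nonzero Schwartz function with compact spectrum, and put $\Psi=\Phi*\varrho^{-d}$. Since $\varrho$ is temperate, $\Psi\asymp\varrho^{-d}\in L^2$ and $|\partial^\alpha\Psi|\le C_\alpha\Psi\varrho^{-\gamma\cdot\alpha}$. Set
$$\psi=\Psi\circ\delta_{1/n},\qquad\varrho_n=n\,\varrho\circ\delta_{1/n}\asymp n+\sum|x_i|^{1/\gamma_i}.$$
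The spectrum of $\psi$ shrinks to $\{0\}$ as $n\to\infty$. For each $\gamma$-flat $p\in C_c^\infty$, Lemma 1 gives, uniformly in $n$,
$$|p(D)\psi|\le C\psi/\varrho_n.\tag{3}$$

Near $\xi=0$ define
$$p_l(\xi)=T(\xi+l\eta)-\lambda\quad(l=1,-1,\ell),\qquad c=\frac{p_{-1}-p_1}{p_\ell-p_1}.$$
The denominator is nonzero at the origin. Since $p_{-1}(\xi)=p_1(-\xi)$, the functions $p_{-1}$, $c$ and $p_\ell c$ are $\gamma$-flat. Extend all these functions to $C_c^\infty$. For large $n$, only their values near the origin act on $\psi$.

Put $\theta=\eta\cdot x$ and $E=\sum_{l=1}^{(\ell-1)/2}e^{2il\theta}$, so that $e^{i\ell\theta}-e^{i\theta}=2iE\sin\theta$. Define
$$U=\frac{e^{i\theta}-e^{-i\theta}}{2i}\psi+\frac{e^{i\ell\theta}-e^{i\theta}}{2i}c(D)\psi=\sin\theta\,\big(\psi+E\,c(D)\psi\big).$$
The identity $p_1-p_1c=p_{-1}-p_\ell c$ gives
$$(T(D)-\lambda)U=\sin\theta\,\big(p_{-1}(D)\psi+E\,(p_\ell c)(D)\psi\big).$$
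Hence $u=\operatorname{Re}U$ solves $(T(D)+V_n)u=\lambda u$ with
$$V_n=-\frac{\operatorname{Re}\big(p_{-1}(D)\psi+E\,(p_\ell c)(D)\psi\big)}{\psi+\operatorname{Re}\big(E\,c(D)\psi\big)}.$$
By (3), the denominator lies between $\psi/2$ and $2\psi$ for $n\ge n_0$. Thus $V_n$ is smooth, $|V_n|\le C/\varrho_n$, and $0\ne u\in L^2$. For $n<n_0$ use $V_{n_0}$. ∎

**Remark.** Take $T=2\sum\cos\xi_i$, $0<|\lambda|<2d$, and $\eta=(a,\dots,a)\in M_\lambda$. The mean of $T(\ell\eta)$ over odd $\ell$ is zero, so Theorem C applies. Restrict $u$ and $V_n$ to a translate of $\mathbb Z^d$ on which $u\not\equiv0$. This gives real potentials for the discrete Laplacian with eigenvalue $\lambda$ and arbitrarily small $\ell^q$ norm, for $q>(d+1)/2$.

## 4. One potential for several equations

Assume the hypotheses of Theorem B. Write $P_j=T(D)-\lambda_j$ and $\phi_j=2\cos(\eta_j\cdot x)$, so that $P_j\phi_j=0$.

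**Proposition 2.** *There is a constant $C_0$, and for each $\kappa$ there is $\delta_0(\kappa)>0$, with the following property. Let $\delta\le\delta_0(\kappa)$, and let $\psi$ and $m$ be $(\delta,\kappa)$-slow, with $m\le\delta$. Let $f_j,\sigma_j$ be real measurable functions with $|f_j|\le\psi m$ and $|\sigma_j|\le\delta\psi$. Then there are a real smooth $W$ and real continuous $w_j$ such that*
$$P_jw_j+W(\psi\phi_j+\sigma_j+w_j)=f_j\quad(1\le j\le J),\tag{4}$$
$$|W|\le C_0m,\qquad|w_j|\le C_0\psi m.$$

It will be important that $C_0$ does not depend on $\kappa$.

*Proof.* Let $U_j^\pm$ be the open set of $\xi$ such that $\xi\pm\eta_j$ lies in none of the $2J-1$ sets in (S) other than $M_j\pm\eta_j$. By (S), $U_j^\pm\supset M_j\setminus\{\mp\eta_j\}$. Thus $U_j^+$ and $U_j^-$ cover the compact set $M_j$. Choose $\alpha_j^\pm\in C_c^\infty(U_j^\pm)$ with $\alpha_j^++\alpha_j^-=1$ near $M_j$.

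For real polynomially bounded $g=(g_1,\dots,g_J)$, put
$$W_0=\sum_{j,\pm}e^{\pm i\eta_j\cdot x}\alpha_j^\pm(D)g_j.$$
The product $\phi_lW_0$ is the sum of the terms
$$e^{i(\pm\eta_j-\epsilon\eta_l)\cdot x}\alpha_j^\pm(D)g_j,\qquad\epsilon\in\{+,-\}.$$
Such a term has spectrum in $\operatorname{supp}\alpha_j^\pm\pm\eta_j-\epsilon\eta_l$. By the definition of $U_j^\pm$, this set misses $M_l$ unless $(l,\epsilon)=(j,\pm)$. The two exceptional terms add up to $(\alpha_l^++\alpha_l^-)(D)g_l$. Therefore $g_l-\phi_lW_0$ has spectrum in a closed set that is independent of $g$ and disjoint from $M_l$.

Choose a real even $\beta_l\in C_c^\infty$, equal to 1 near $M_l$, whose support misses that set. Then $Q_l=(1-\beta_l)/(T-\lambda_l)$ is a real even symbol of negative order. Define, linearly in $g$,
$$W=\operatorname{Re}W_0,\qquad z_j=g_j-\phi_jW,\qquad w_j=Q_j(D)(\psi z_j).$$
The function $W$ has compact spectrum, so it is smooth. We have $\beta_j(D)z_j=0$ and
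$$P_jw_j+W\psi\phi_j=\psi g_j-\beta_j(D)(\psi z_j).$$
Thus (4) follows from the fixed point equation
$$g_j=\frac{f_j}\psi+\mathcal N_j(g),\qquad\mathcal N_j(g)=\frac{\beta_j(D)(\psi z_j)-W\sigma_j-Ww_j}{\psi}.\tag{5}$$

Use the norm $\|g\|=\max_j\|g_j/m\|_\infty$. Only finitely many kernels $K\in\mathcal K$ occur above. For fixed $\kappa$, each satisfies
$$\int|K(y)|(1+\delta|y|)^{2\kappa}dy\to\|K\|_1\qquad(\delta\to0).$$
So for small $\delta$,
$$|W|+|z_j|\le Cm\|g\|,\qquad|w_j|\le C\psi m\|g\|,$$
with $C$ independent of $\kappa$. Moreover, since $\beta_j(D)z_j=0$, (2) gives
$$|\beta_j(D)(\psi z_j)(x)|=\Big|\int\check\beta_j(y)\big(\psi(x-y)-\psi(x)\big)z_j(x-y)\,dy\Big|\le C_\kappa\delta\,\psi(x)m(x)\|g\|.$$

Hence $\mathcal N$ is the sum of a linear and a quadratic map, each of norm $O_\kappa(\delta)$. For small $\delta$, the right side of (5) is a contraction of the ball $\|g\|\le2$. Its fixed point proves the proposition with $C_0=2C$. ∎

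*Proof of Theorem B.* Let $\psi=(n+\rho)^{-d}$. By (1), $|\partial^\alpha\psi|\le C_\alpha\psi/(n+\rho)$ for $\gamma_*\cdot\alpha\ge1$. The symbols $T(\cdot\pm\eta_j)-\lambda_j$ are $\gamma_*$-flat. By Lemma 1, $f_j=-P_j(\psi\phi_j)$ satisfies $|f_j|\le\psi m$ with $m=C/(n+\rho)$.

For $n\ge n_0$, apply Proposition 2 with $\sigma_j=0$ and put $V_n=W$. Then $u_j=\psi\phi_j+w_j\in L^2$ solves $(P_j+V_n)u_j=0$. Also $u_j(0)\ne0$ if $n_0$ is large. For $n<n_0$ use $V_{n_0}$. ∎

## 5. Scattering by a compactly supported potential

From now on $T$ is as in Theorem A. Set $b_0=8d+16$ and $B_R=\{|x|<R\}$. Given a function $h_0$, call a real smooth $V$ *$A$-admissible* if
$$\langle x\rangle|V(x)|\le\min\big(A,h_0(|x|)\big).$$
For the Laplacian we take $h_0\equiv\infty$ and allow all $k>0$ below. Otherwise we require $k\in I$.

**Lemma 3.** *There is a positive function $h_0\to\infty$, depending only on $T$ and $I$, with the following property. For each $k$ and $A\ge1$ there are $B$ and $R_0$ such that the following holds for all $R\ge R_0$ and all $A$-admissible $V$ supported in $B_R$. Write $P=T(D)-T_0(k)$ and $\phi=2\cos(kx_d)$.*

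*(a) For real $E\in L^1\cap L^\infty$, the equation $(P+V)y=E$ has a real continuous solution with $\|y\|_\infty\le R^B(\|E\|_1+\|E\|_\infty)$.*

*(b) The equation $(P+V)u=0$ has a real continuous solution with $\|u\|_\infty\le R^B$ and $|u-\phi|\le R^{-1}$ for $|x|\ge R^{b_0}$.*

*Proof.* Constants $C$ may depend on $k$ and $A$, and $R$ is large.

**Step 1: the free resolvent.** Let $G$ be the outgoing fundamental solution of $-\Delta-k^2$, and let $c=2k/T_0'(k)$. The function
$$\frac1{T(\xi)-T_0(k)}-\frac c{|\xi|^2-k^2}$$
extends across $|\xi|=k$ to a real even symbol of negative order, locally uniformly in $k$. Let $K=K_k\in\mathcal K$ be its kernel; $K=0$ for the Laplacian. Then $\mathcal G=cG+K\in L^1+L^\infty$ is a fundamental solution of $P$.

For $F\in L^\infty(B_R)$, extended by zero, put $a(\theta)=\widehat F(k\theta)$ for $\theta\in S^{d-1}$. Since $K$ is real and even, the usual formula for $\operatorname{Im}G$ gives
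$$\operatorname{Im}\int\overline F\,(\mathcal G*F)=c'\|a\|_2^2,\qquad c'=c'(k)>0.\tag{6}$$

**Step 2: the exterior field.** Put $\mathcal E=R^{2d+3}\|a\|_2+e^{-R}\|F\|_2$. We claim that
$$\|a\|_\infty\le\mathcal E,\qquad|G*F(x)|\le|x|^{-1/2}\mathcal E\quad(|x|\ge R^4).\tag{7}$$

Expand $a=\sum_l a_l$ in spherical harmonics. Then $\|a_l\|_\infty\le C(1+l)^d\|a_l\|_2$. Harmonics of degree $l$ are orthogonal to polynomials of lower degree. Taylor's formula for $e^{-ik\theta\cdot y}$ therefore gives
$$\|a_l\|_2\le C\|F\|_1(kR)^l/l!.$$

With $\nu=d/2-1$, the standard expansion of an outgoing wave in terms of its far field reads
$$G*F(r\theta)=c_{d,k}\,r^{-\nu}\sum_l i^lH^{(1)}_{\nu+l}(kr)\,a_l(\theta),\qquad r>R.$$
The recurrence $H^{(1)}_{\mu+1}(z)=(2\mu/z)H^{(1)}_\mu(z)-H^{(1)}_{\mu-1}(z)$ implies
$$|H^{(1)}_{\nu+l}(z)|\le Cz^{-1/2}\big(1+(2l+d)/z\big)^l,\qquad z\ge1.$$
Thus both $\|a\|_\infty$ and $\sup_{|x|\ge R^4}|x|^{1/2}|G*F(x)|$ are at most
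$$C\sum_l(1+l)^d\Big(1+\frac{2l+d}{kR^4}\Big)^l\|a_l\|_2.$$
The terms with $l\le R^2$ contribute at most $CR^{2d+2}\|a\|_2$. Since $l!\ge(l/e)^l$, the others contribute at most $C\|F\|_1\sum_{l>R^2}(1+l)^d(C/R)^l$. This proves (7).

**Step 3: a weighted norm.** For $\tau\ge1$ and compactly supported $v\in H^2$, we have the Carleman estimate [H, §14.7]
$$2k^2\tau\int|v|^2|x|^\tau\le\int|(\Delta+k^2)v|^2|x|^{\tau+2}.\tag{8}$$
We recall the proof. By density we may assume that $v$ is smooth. Put $|x|=e^t$ and $\tilde v=|x|^{(\tau+d-2)/2}v$. The right side is $\|(S-\tau\partial_t)\tilde v\|^2$ in $L^2(dt\,d\theta)$, where $S=\partial_t^2+\Delta_\theta+\text{const}+k^2e^{2t}$. The cross term $-2\tau\operatorname{Re}\langle S\tilde v,\partial_t\tilde v\rangle$ equals the left side.

Let $\omega$ be a polynomial with nonnegative coefficients, $\omega(0)=0$ and $\omega(1)\ge1$. With $r_\pm=|x\pm e_1|$, define
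$$\Omega=\sum_\pm\omega(r_\pm)\ge1,\qquad\Omega_1=\sum_\pm r_\pm\omega'(r_\pm),\qquad\|F\|_*^2=\int|F|^2\langle x\rangle^2\Omega.$$
Summing translates of (8) and using $r_\pm^2\le2\langle x\rangle^2$ gives
$$k^2\int|v|^2\Omega_1\le\|(\Delta+k^2)v\|_*^2.$$
We will choose $h_0$, and then $\omega$ depending on $k$ and $A$, so that
$$\|cVv\|_*\le\tfrac13\|(\Delta+k^2)v\|_*,\qquad\|V(K*F)\|_*\le\tfrac13\|F\|_*.\tag{9}$$
The first inequality holds as soon as
$$\langle x\rangle^2V^2\le\varepsilon_0^2\,\Omega_1/\Omega\quad\text{for some }0<\varepsilon_0\le k/(3c).\tag{10}$$
For the Laplacian it suffices to take $\omega(r)=r^\tau$ with a large integer $\tau$.

In the general case let $\varepsilon_0=\min_{k\in I}k/(3c)$. Choose integers $1=s_1<s_2<\cdots$, and put
$$c_n=(s_1\cdots s_n)^{-1},\qquad Z(z)=3+2\sum_{n\ge1}c_n(n+1)^n|z|^n.$$
We take the $s_n$ to grow so fast that
$$C_I:=\sup_{k\in I}\int|K_k(z)|\langle z\rangle Z(z)\,dz<\infty.$$
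Let $\omega(r)=\sum_{n=1}^pc_nr^n$. For $r,s\ge0$ we have $(r+s)^n\le3r^n+((n+1)s)^n$, as one sees by separating the cases $s\le r/n$ and $s>r/n$. Hence $\Omega(x+z)\le Z(z)\Omega(x)$. Minkowski's inequality now gives $\|K*F\|_*\le\sqrt2\,C_I\|F\|_*$, for every $p$.

Let $n(r)=\max(1,\#\{n:s_n\le r-1\})$. The terms $c_nr_\pm^n$ are nondecreasing in $n$ for $n\le n(|x|)$. Their weighted mean index is therefore at least $\frac12\min(p,n(|x|))$, so
$$\Omega_1/\Omega\ge\tfrac12\min\big(p,n(|x|)\big).$$
Set $h_0(r)=\varepsilon\sqrt{n(r)}$, where $\varepsilon\le\varepsilon_0/\sqrt2$ and $\sqrt2\,C_I\varepsilon\le1/3$. This function does not depend on $k$ or $A$. Admissibility gives $|V|\le\varepsilon$, which proves the second inequality in (9). Choosing $p\ge2A^2/\varepsilon_0^2$ gives (10).

**Step 4: an a priori estimate.** Suppose that $E,F\in L^\infty(B_R)$ satisfy
$$F+V(\mathcal G*F)=E.\tag{11}$$
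Then $y=\mathcal G*F$ solves $(P+V)y=E$.

Let $v=\zeta\cdot(G*F)$, where $\zeta$ is a standard cutoff equal to 1 on $B_{2R^4}$ and supported in $B_{3R^4}$. By (7) and interior gradient estimates,
$$\|(\Delta+k^2)v\|_*\le\|F\|_*+R^C\mathcal E.$$
Since $F=E-cVv-V(K*F)$, (9) yields $\|F\|_*\le3\|E\|_*+R^C\mathcal E$. Hence
$$\|F\|_2\le R^C\big(\|E\|_2+\|a\|_2+e^{-R}\|F\|_2\big).$$
Because $V$ is real, (6) gives
$$c'\|a\|_2^2=\operatorname{Im}\int\overline Ey\le R^C\|E\|_2\|F\|_2.$$
Together these inequalities imply $\|F\|_2\le R^C\|E\|_2$.

The operator $F\mapsto V(\mathcal G*F)$ is compact on $L^\infty(B_R)$ by the Arzelà–Ascoli theorem. By the Fredholm alternative, (11) is therefore solvable for every $E\in L^\infty(B_R)$.

Split $\mathcal G$ into a bounded function and a function of $L^1$ norm at most $1/(2A)$. This gives
$$\|y\|_\infty\le\tfrac1{2A}\big(\|E\|_\infty+A\|y\|_\infty\big)+C\|F\|_1,$$
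and so
$$\|y\|_\infty+\|F\|_\infty\le R^C\|E\|_\infty.\tag{12}$$

**Step 5: conclusion.** For (a), add to $\mathcal G*E$ the solution from Step 4 with right side $-V(\mathcal G*E)$, and take the real part.

For (b), solve (11) with $E=-V\phi$ and put $u=\phi+\operatorname{Re}y$. Now $F=-V(\phi+y)$, so $\int\overline F(\phi+y)$ is real. By (6), (7) and (12),
$$c'\|a\|_2^2=-\operatorname{Im}\int\overline F\phi\le2\|a\|_\infty\le2R^{2d+3}\|a\|_2+2.$$
Thus $\|a\|_2\le CR^{2d+3}$ and $\mathcal E\le CR^{4d+6}$. For $|x|\ge R^{b_0}$, (7) gives $|G*F(x)|\le CR^{-2}$. The same bound holds there for $K*F$, by (12) and $K\in\mathcal K$. This proves (b). ∎

## 6. The inductive step

Put $P_j=T(D)-T_0(k_j)$ and $\phi_j=2\cos(k_jx_d)$. Fix
$$b=23b_0,\qquad N=(d+1)b^2.$$
An *$(L,B)$-solution* for $V$ at the $j$th energy is a real continuous $u$ with
$$(P_j+V)u=0,\qquad\|u\|_\infty\le L^B,\qquad|u-\phi_j|\le L^{-1/b}\ \text{ on }\{\rho\ge L\}.$$

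The next proposition adds a shell to the potential. The shell reduces the amplitudes at infinity by the factor $L^{-N}$ and barely changes the solutions inside.

**Proposition 4.** *For each $J$ there is $A_J\ge1$ such that the following holds for $A\ge A_J$, $B\ge N$ and $L\ge L(J,A,B)$. Let $V$ be $A$-admissible and supported in $\{\rho\le L\}$, with $(L,B)$-solutions $u_1,\dots,u_J$. Then there is a real $V'\in C_c^\infty(\{L<\rho<L^{11}\})$ with $|V'|\le A_J/(2\rho)$ such that $V+V'$ is $A$-admissible and has $(L^b,B)$-solutions $u_1^+,\dots,u_J^+$ satisfying*
$$|L^{-N}u_j^+-u_j|\le\begin{cases}L^{-N}&\text{on }\{\rho\le L\},\\3L^7&\text{on }\mathbb R^d.\end{cases}\tag{13}$$

*Proof.* Put $t=t(x)=\log\rho(x)/\log L$. Call a function *negligible* on a set if it is bounded there by $C_a(L\rho)^{-a}$ for every $a$, with $C_a$ independent of $L$, $V$ and the $u_j$.

If $L\ge4$ and $|t(x)-t(y)|\ge1$, then by (1)
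$$|x-y|\ge\big|\sqrt{\rho(x)}-\sqrt{\rho(y)}\big|\ge\tfrac12(L\rho(x))^{1/4}.$$
This gives the following principle.

> (∗) If $K\in\mathcal K$ and $|g|\le L^C$, then $K*g$ is negligible on the set where $t$ has distance at least 1 from $t(\operatorname{supp}g)$.

We treat all $j\le J$ together and omit the index. The multipliers $\beta$ and $Q$ are those from the proof of Proposition 2, with $\eta_j=k_je_d$.

**Step 1: the amplitude.** Fix a smooth function $\Theta$ with
$$\Theta=0\text{ on }[0,4],\qquad\Theta=7\text{ on }[5,7],\qquad\Theta=-N\text{ on }[8,\infty),$$
which is monotone on each of the two remaining intervals. Put $\psi=L^{\Theta(t)}$. The initial growth of $\psi$ will let us remove the scattered wave.

By (1), $|\partial^\alpha\psi|\le C_\alpha\psi\rho^{-\gamma_*\cdot\alpha}$ uniformly in $L\ge4$. The derivatives of $\psi$ are supported in $\{4\le t\le8\}$. Lemma 1 and (∗) show that
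$$|P(\psi\phi)|\le C_1\psi/\rho,\qquad P(\psi\phi)\text{ is negligible outside }\{3\le t\le9\}.\tag{14}$$
Here $C_1$ depends only on $T$, $d$ and $k_1,\dots,k_J$. Define $A_J=1+2C_0(C_1+1)$, with $C_0$ from Proposition 2.

**Step 2: cutting off the scattered wave.** Let $s=u-\phi$, so that $Ps=-Vu$. Put
$$g=\beta(D)(1_{t>6}\,s),\qquad\tilde s=s-g.$$
Since $1-\beta(D)=Q(D)P$, we have
$$\tilde s=\beta(D)(1_{t\le6}\,s)-Q(D)(Vu).$$
Similarly,
$$Pg=P\beta(D)(1_{t>6}\,s)=-\beta(D)(Vu)-P\beta(D)(1_{t\le6}\,s).$$
The operators $\beta(D)$, $P\beta(D)$ and $Q(D)$ have kernels in $\mathcal K$. By (∗) and the bounds on $u$:

- $|g|+|Pg|\le CL^{-1/b}$ everywhere;
- $g$ is negligible on $\{t\le5\}$, and $\tilde s$ is negligible on $\{t\ge7\}$;
- $Pg$ is negligible outside $\{5\le t\le7\}$.

Define
$$v=\psi\phi+\tilde s=u+(\psi-1)\phi-g,\qquad\sigma=1_{t\ge1}\,\tilde s,$$
$$f=-1_{3\le t\le9}\,P(\psi\phi)+1_{5\le t\le7}\,Pg.$$
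As $\psi=1$ on the support of $V$, we have $(P+V)v=P(\psi\phi)-Pg-Vg$. Hence
$$(P+V)v+f\ \text{ is negligible on }\mathbb R^d.\tag{15}$$
Note that $\psi\ge\rho$ on $\{5\le t\le7\}$, that $\psi\ge1$ on $\{t\le7\}$, and that $\psi\ge L^{-N}$ everywhere. Therefore, for large $L$,
$$|f|\le(C_1+1)\psi/\rho,\qquad|\sigma|\le CL^{-1/b}\psi.\tag{16}$$

**Step 3: the new potential.** Let $B'\ge0$ be an exponent in Lemma 3 valid for $A$ and all of $k_1,\dots,k_J$. Put $M=11B'+2d+N+3$. Let $\mu$ be the continuous function with
$$\mu(t)=M\text{ on }[0,2],\qquad\mu(t)=t\text{ on }[3,9],\qquad\mu(t)=Mt\text{ on }[10,\infty),$$
which is affine on the two remaining intervals. Then $\mu(t)\ge\max(3,t)$.

Put $m=(C_1+1)L^{-\mu(t)}$. Since $f$ is supported in $\{3\le t\le9\}$, (16) gives $|f|\le\psi m$. Both $\psi$ and $m$ are $(L^{-1/2},\kappa)$-slow, with $\kappa$ independent of $L$. For large $L$, Proposition 2 thus applies with $\delta=CL^{-1/b}$. It yields one function $W$ and functions $w=w_j$ satisfying (4).

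Fix $\chi_0\in C_c^\infty((1,11))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[2,10]$. Put $\chi=\chi_0(t)$ and $V'=\chi W$. Then $|V'|\le C_0m\le A_J/(2\rho)$. The supports of $V$ and $V'$ are disjoint and $h_0\to\infty$, so $V+V'$ is $A$-admissible for large $L$.

**Step 4: removing the error.** By (4) and the identity $\chi v=\chi(\psi\phi+\sigma)$,
$$E:=(P+V+V')(v+w)=\big[(P+V)v+f\big]+Vw-(1-\chi)W(\psi\phi+\sigma+w).$$
The bracket is negligible by (15). The other two terms are supported in $\{t\le2\}\cup\{t\ge10\}$, where $\psi\le1$, and they are $O(m)$.

On the first set, which has volume $O(L^{2d})$, we have $m=O(L^{-M})$. On the second, $m=O(\rho^{-M})$. Hence
$$\|E\|_1+\|E\|_\infty\le CL^{2d-M}.$$
Apply Lemma 3(a) to $V+V'$ with $R=L^{11}$. It gives $y$ with $(P+V+V')y=-E$ and $\|y\|_\infty\le CL^{-N-3}$.

Set $u^+=L^N(v+w+y)$. Then $(P+V+V')u^+=0$, and
$$L^{-N}u^+-u=(\psi-1)\phi-g+w+y.$$
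On $\{t\le1\}$ the first term vanishes, $g$ is negligible, and $w=O(L^{-M})$. On all of $\mathbb R^d$ the first term is at most $2L^7$ in modulus, and the others are $O(L^4)$. This proves (13). It follows that
$$\|u^+\|_\infty\le L^N(L^B+3L^7)\le L^{bB}.$$
Finally, on $\{t\ge10\}$,
$$|u^+-\phi|=L^N|\tilde s+w+y|\le L^{-1}=(L^b)^{-1/b}.$$
So $u^+$ is an $(L^b,B)$-solution. ∎

## 7. Proof of Theorem A

We may assume that $h(r)\le\log(2+r)$ and that the constants $A_J$ are nondecreasing. Choose nondecreasing $B_J\ge N$ such that $B_J$ is a valid exponent in Lemma 3 for $k=k_J$ and $A=A_J$.

Let $L_n=2^{b^n}$, so that $L_{n+1}=L_n^b$. Choose $1\le n_1<n_2<\cdots$ such that, for all $n\ge n_J$:

1. Proposition 4 applies with $(J,A,B,L)=(J,A_J,B_J,L_n)$;
2. Lemma 3 applies with $(k,A,R)=(k_J,A_J,L_{n-1}^{11})$;
3. $h(|x|)\ge A_J$ on $\{\rho\ge L_n\}$.

**The potential.** Start with $V_{n_1}=0$. Let $n_J\le n<n_{J+1}$. Suppose inductively that $V_n$ is $A_J$-admissible, is supported in $\{\rho<L_{n-1}^{11}\}$, and has $(L_n,B_J)$-solutions $u_{j,n}$ for all $j$ with $n_j<n$.

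If $n=n_J$, we introduce the $J$th energy. Lemma 3(b) with $R=L_{n-1}^{11}$ provides a solution $u_{J,n}$. It is an $(L_n,B_J)$-solution, because $R\le L_n$, $R^{-1}\le L_n^{-1/b}$, and
$$\rho(x)\ge L_n\ \Longrightarrow\ |x|^2\ge L_{n-1}^{23b_0}-1\ge R^{2b_0}.$$

In all cases we now have solutions for $j=1,\dots,J$. Apply Proposition 4, and put $V_{n+1}=V_n+V'$ and $u_{j,n+1}=u_{j,n}^+$. This continues the induction.

The added potentials have disjoint supports that move to infinity. So $V=\lim V_n$ is real and smooth, and $|V|\le h(|x|)/\rho$ by condition 3. The convergence is uniform, since $h(|x|)/\rho\to0$.

**The eigenfunctions.** Fix $j$. For $n\ge n_j$ put
$$\theta_n=\prod_{i=n_j}^{n-1}L_i^{-N},\qquad U_n=\theta_nu_{j,n}.$$
For $n>n_j$ we have $\theta_n\le L_{n-1}^{-N}=L_{n+1}^{-d-1}$. By (13),
$$\|U_{n+1}-U_n\|_\infty\le3\theta_nL_n^7\le3L_{n+1}^{-d}\qquad(n>n_j).$$
Thus $U_n$ converges uniformly to a bounded continuous function $U$, and $(P_j+V)U=0$ as tempered distributions.

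On $\{L_n\le\rho\le L_{n+1}\}$ we have $|U_n|\le3\theta_n$. For $n>n_j$ it follows that on this set
$$|U|\le3\theta_n+3\sum_{i\ge n}L_{i+1}^{-d}\le CL_{n+1}^{-d}\le C\rho^{-d}.$$
Hence $U\in L^2$. The equation then gives $T(D)U\in L^2$, so $U$ lies in the domain of $T(D)+V$.

It remains to show that $U\ne0$. Since $d\ge2$, there is a point $x^0$ with $x_d^0=0$ and $\rho(x^0)=L_{n_j}$. There $\phi_j=2$, so $U_{n_j}(x^0)\ge1$. The first bound in (13) gives
$$U(x^0)\ge1-\sum_{n\ge n_j}L_n^{-N}>0.$$
Therefore $T_0(k_j)$ is an eigenvalue of $T(D)+V$ for every $j$. ∎

## References

[BCN] A.-S. Bonnet-Ben Dhia, L. Chesnel, S. A. Nazarov, *Non-scattering wavenumbers and far field invisibility for a finite set of incident/scattering directions*, arXiv:1410.8382.

[B] N. Burq, *Lower bounds for shape resonances widths of long range Schrödinger operators*, Amer. J. Math. 124 (2002).

[CV] F. Cardoso, G. Vodev, *Uniform estimates of the resolvent of the Laplace–Beltrami operator on infinite volume Riemannian manifolds. II*, Ann. Henri Poincaré 3 (2002).

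[C] J.-C. Cuenin, *Embedded eigenvalues of generalized Schrödinger operators*, J. Spectr. Theory 10 (2020), 415–437. Numbering refers to arXiv:1709.06989.

[FS] R. L. Frank, B. Simon, *Eigenvalue bounds for Schrödinger operators with complex potentials. II*, J. Spectr. Theory 7 (2017); arXiv:1504.01144.

[GL] S. Ganguly, W. Liu, *Sharp decay thresholds for eigenvalues of discrete Schrödinger operators on $\mathbb Z^2$*, arXiv:2609.15908.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators II*, Springer, 1983.

[IJ] A. D. Ionescu, D. Jerison, *On the absence of positive eigenvalues of Schrödinger operators with rough potentials*, Geom. Funct. Anal. 13 (2003), 1029–1081.

[K] T. Kato, *Growth properties of solutions of the reduced wave equation with a variable coefficient*, Comm. Pure Appl. Math. 12 (1959), 403–425.

[KT] H. Koch, D. Tataru, *Carleman estimates and absence of embedded eigenvalues*, Comm. Math. Phys. 267 (2006), 419–449.

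[LS] J. Lőrinczi, I. Sasaki, *Embedded eigenvalues and Neumann–Wigner potentials for relativistic Schrödinger operators*, J. Funct. Anal. 273 (2017), 1548–1575.

[N] S. N. Naboko, *Dense point spectra of Schrödinger and Dirac operators*, Theoret. and Math. Phys. 68 (1986).

[S] B. Simon, *Some Schrödinger operators with dense point spectrum*, Proc. Amer. Math. Soc. 125 (1997), 203–208.

[vNW] J. von Neumann, E. Wigner, *Über merkwürdige diskrete Eigenwerte*, Phys. Z. 30 (1929), 465–467.
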